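\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\sq}{\operatorname{sq}}

\title{Quadratic Forms and Orbifold Criteria\\ for Symplectic Toric Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farsi, Herbig and Seaton found unitary circle representations whose GIT quotients are
smooth, but whose symplectic quotients are not graded regularly symplectomorphic to any
quotient by a finite group. We prove this in a few lines from unique factorization of
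polynomials. We then show that the same idea excludes arbitrary diffeomorphisms, and that it
determines which symplectic quotients of torus representations are diffeomorphic to orbifolds.
\end{abstract}

\section{Introduction}

Let a compact Lie group $G$ act unitarily on $\C^n$, with homogeneous quadratic moment map $J$.
The \emph{symplectic quotient} $J^{-1}(0)/G$ is a stratified symplectic space~\cite{SL}, and it
is homeomorphic to the GIT quotient $\C^n/\!\!/G_\C$ by the Kempf--Ness theorem. Sometimes it
can be identified with the quotient of a symplectic vector space by a finite group. One might
expect such an identification whenever the GIT quotient is smooth.

The main result of C.~Farsi, H.-C.~Herbig and C.~Seaton \cite[Section~5]{FHS} is that this
expectation is wrong. For the circle actions with weights $[-1,1,1]$ and $[-1,1,2]$ the GIT
quotient is $\C^2$, yet the symplectic quotient admits no $\Z$-graded regular symplectomorphism
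to $\R^4/\Gamma$ for any finite $\Gamma<\operatorname{Sp}(\R^4)$. Their proof obtains two
Hilbert series by computer and compares them with those of the finite subgroups of
$\operatorname U_2$, using du~Val's classification.

Several other proofs have appeared since. Herbig and Seaton~\cite{HS} treated all circle
quotients of dimension at least four with nonzero weights, again by way of du~Val's list.
Herbig, Schwarz and Seaton \cite[Theorem~1.5]{HSS} removed the list, the grading and the Poisson
bracket. They pass to the complex symplectic quotient, identify its smooth locus, and compare
homotopy groups with the help of the Lefschetz hyperplane theorem. The fundamental group
argument of \cite[Theorem~1.1]{HSS} can also be adapted to the two examples, although they do not
satisfy the hypotheses stated there; it rests on the theorem that the Poisson algebra determines
the stratification \cite[Proposition~3.3]{SL}. For tori of any rank, the orbifold question in the
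algebraic category is answered in \cite[Theorem~E and Corollary~F]{HSS2}, also by means of
homotopy groups.

The purpose of this paper is to give a proof that needs only unique factorization in a
polynomial ring. An identification with $\R^4/\Gamma$ would turn the identity
\[
|z_1|^2\,|z_2|^2=(z_1z_2)\,\cc{(z_1z_2)}
\]
into two different factorizations of a quartic on $\R^4$. This is impossible, because
$|z_1|^2$ becomes a positive definite quadratic form, and such a form is irreducible. The
complete argument is in Section~\ref{counter}. It covers the weights $[-1,1,m]$ for every
$m\ge1$, and it uses no property of $\Gamma$ other than finiteness.

The remaining sections are not needed for that proof; they show how much further it reaches.
In Section~\ref{smooth} we replace an arbitrary diffeomorphism by a graded regular one. It
follows that the examples are not even diffeomorphic to orbifolds, whereas~\cite{FHS} left open
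the existence of a symplectomorphism. In Section~\ref{torus} we prove that a symplectic torus
quotient is diffeomorphic to an orbifold exactly when it is a product of cones $\C/\Z_N$. This
contains the two-dimensional result \cite[Theorem~7]{FHS}. It also shows that the word
``regular'' can be dropped from \cite[Theorem~1.5]{HSS}, as suggested by J.~Watts~\cite{Watts}.
We do not revisit the purely topological criterion \cite[Theorem~3]{FHS}.

\section{Basic setup}
\label{basics}

\subsection{Torus representations}

A \emph{weight matrix} $A=(a_{ij})\in\Z^{\ell\times n}$ defines an action of the torus
$\T^\ell$ on $\C^n$, in which $(t_1,\dots,t_\ell)$ multiplies $z_j$ by $\prod_i t_i^{a_{ij}}$.
Put $\rho_j=|z_j|^2$ and $\sq=(\rho_1,\dots,\rho_n)\colon\C^n\to\R^n$. The moment map is
$J=\frac12A\circ\sq$, so its zero fibre and the symplectic quotient are
\[
Z_A=\{z\in\C^n\mid \sq(z)\in\ker A\},\qquad M_A=Z_A/\T^\ell .
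\]

\subsection{Smooth and regular functions}
\label{functions}

We consider spaces $X=Z/G$, where a compact group $G$ acts orthogonally on a Euclidean space
$V$, of two kinds. Either $Z$ is the zero fibre of the moment map of a unitary representation,
or $G$ is finite and $Z=V$. In both cases $Z$ is a closed invariant cone containing the fixed
subspace $V^G$. The image of $0$ in $X$ is called the \emph{vertex}. Every finite subgroup
$\Gamma<\operatorname{GL}_d(\R)$ preserves an inner product, so $\R^d/\Gamma$ is a space of the
second kind.

A function on $X$ is \emph{smooth} if it is the restriction to $Z$ of an invariant smooth
function on $V$. It is \emph{regular of degree $k$} if it is the restriction of an invariant
homogeneous polynomial of degree $k$. We write $\R[X]=\bigoplus_k\R[X]_k$ for the graded algebra
of regular functions. A complex valued function is called regular if its real and imaginary
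parts are. When $V$ is symplectic, its Poisson bracket descends to the smooth functions on $X$.

\begin{definition}
A \emph{diffeomorphism} $\chi\colon Y\to X$ is a homeomorphism whose pullback $\chi^*$ is an
isomorphism of the algebras of smooth functions. It is \emph{graded regular} if
$\chi^*\R[X]_k=\R[Y]_k$ for all $k$, and it is a \emph{symplectomorphism} if $\chi^*$ preserves
the Poisson bracket.
\end{definition}

The maps with both properties are the $\Z$-graded regular symplectomorphisms of
\cite[Section~4.2]{FHS}; compare \cite[Section~2]{HSS}.

\section{Counterexamples in dimension 4}
\label{counter}

Let $A=[-1,1,m]$ with $m\ge1$. The zero fibre $Z_A\subset\C^3$ is given by
\begin{equation}
\label{shell}
|z_1|^2=|z_2|^2+m|z_3|^2 .
\end{equation}
The invariant holomorphic monomials are the products of powers of $z_1z_2$ and $z_1^mz_3$.
These two are algebraically independent, so the GIT quotient is $\C^2$. The cases $m=1,2$ of
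the following theorem therefore give the main result of~\cite{FHS}.

\begin{theorem}
\label{main}
Let $A=[-1,1,m]$ with $m\ge1$, and let $\Gamma<\operatorname{GL}_d(\R)$ be a finite group. Then
there is no graded regular diffeomorphism $\R^d/\Gamma\to M_A$. In particular, there is no
$\Z$-graded regular symplectomorphism between $M_A$ and the quotient of a symplectic
representation of a finite group.
\end{theorem}

\begin{proof}
Suppose that $\chi$ is such a diffeomorphism. The invariants $|z_1|^2$, $|z_2|^2$ and $z_1z_2$
pull back to quadratic forms $q_1$, $q_2$ and $p$ on $\R^d$. The first two are real, and
\begin{equation}
\label{key}
q_1q_2=p\,\cc p\qquad\text{in }\C[x_1,\dots,x_d].
\end{equation}

By~\eqref{shell}, the pair $(|z_1|^2,z_1z_2)$ takes on $Z_A$ every value $(r,u)\in\R\times\C$
with $|u|<r$: put $z_1=\sqrt r$ and $z_2=u/\sqrt r$, and solve for $z_3$. Hence $q_1$,
$\operatorname{Re}p$ and $\operatorname{Im}p$ are algebraically independent. In particular
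$d\ge3$, and $p$ is not a constant multiple of $q_1$.

Again by~\eqref{shell}, $|z_1|^2$ vanishes at only one point of $M_A$. The zero set of $q_1$ in
$\R^d$ is thus a finite cone, so it is $\{0\}$. Since $d\ge3$, every complex linear form has a
nonzero zero in $\R^d$. Therefore $q_1$ has no linear factor and is irreducible over $\C$.
By~\eqref{key} it divides $p$ or $\cc p$, and being real it divides both. Comparing degrees, $p$
is a constant multiple of $q_1$, a contradiction.
\end{proof}

\begin{remark}
The argument shows why dimension two is different: a definite form in two variables does factor.
For $A=[-1,1]$ one has $M_A\cong\C/\Z_2$, and~\eqref{key} holds with $q_1=q_2=\zeta\cc\zeta/2$
and $p=\zeta^2/2$.
\end{remark}

\section{Smooth maps between singular phase spaces}
\label{smooth}

The aim of this section is to remove the words ``graded regular'' from Theorem~\ref{main}.
Throughout, $X$ and $Y$ are spaces as in Subsection~\ref{functions}.

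\subsection{Background from invariant theory}

We use the following classical facts about an orthogonal representation $V$ of a compact Lie
group $G$. The algebra $\R[V]^G$ has finitely many homogeneous generators
$\sigma_1,\dots,\sigma_r$ of positive degree. The \emph{Hilbert map}
$\sigma=(\sigma_1,\dots,\sigma_r)$ is proper and separates orbits, so it embeds $Z/G$ as a closed
subset of $\R^r$. By the theorem of G.W.~Schwarz~\cite{Schwarz}, every invariant smooth function
on $V$ has the form $F\circ\sigma$ with $F\in\mathcal C^\infty(\R^r)$.

\begin{lemma}
\label{bijection}
A bijection $\chi\colon Y\to X$ with $\chi^*\R[X]_k=\R[Y]_k$ for all $k$ is a graded regular
diffeomorphism.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\tau$ be Hilbert maps for $X$ and $Y$. Then $\sigma\circ\chi=P\circ\tau$ and
$\tau\circ\chi^{-1}=Q\circ\sigma$ for polynomial maps $P$ and $Q$. Hence $\chi$ and $\chi^{-1}$
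are continuous, and by Schwarz's theorem they pull back smooth functions to smooth functions.
\end{proof}

\subsection{Rescaling a diffeomorphism}

A function on an open subset of $X$ is smooth if it agrees locally with smooth functions on $X$,
and diffeomorphisms of open subsets are defined accordingly. Both the norm $|z|$ and
multiplication by $t>0$ descend from $Z$ to $X$, so we can form $t^{-1}\chi(ty)$ and let
$t\to0$. This device is borrowed from work on holomorphic automorphisms of quotients; see
e.g.~\cite{SchwarzAdjoint}. In that setting the existence of the limit is an extra condition.
Here it follows from the positivity of $|z|^2$.

\begin{proposition}
\label{rescale}
Let $\chi$ be a diffeomorphism from a neighborhood of the vertex of $Y$ to a neighborhood of the
vertex of $X$, taking vertex to vertex. Then $\chi_0(y)=\lim_{t\downarrow0}t^{-1}\chi(ty)$ exists
for all $y\in Y$ and defines a graded regular diffeomorphism $Y\to X$.
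\end{proposition}

\begin{proof}
Say that a smooth germ $f$ at the vertex of $X=Z/G$ has \emph{order at least $k$} if
$f(z)=O(|z|^k)$ on $Z$. Represent $f$ by an invariant function on $V$, with homogeneous Taylor
terms $f_0,f_1,\dots$, which are again invariant. Restricting to rays in $Z$, we see that $f$ has
order at least $k$ if and only if $f_0,\dots,f_{k-1}$ vanish on $Z$. In that case
$f_k(z)=\lim_{t\downarrow0}t^{-k}f(tz)$ on $Z$, and $f-f_k$ has order at least $k+1$. So the
graded algebra associated to the filtration by order is $\R[X]$.

Suppose that $f\ge0$ on $Z$ and $f(0)=0$. The invariant linear form $f_1$ is the inner product
with some $v\in V^G$. Since $f\ge0$ on the line $\R v\subset Z$, we get $v=0$, and $f$ has order
at least two. Applying this to $|\chi|^2$ on $Y$ and to $|\chi^{-1}|^2$ on $X$ gives a constant
$C$ such that
\[
C^{-1}|y|\le|\chi(y)|\le C|y|
\]
near the vertex. Thus $\chi^*$ is an isomorphism of filtered algebras. It induces a graded
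isomorphism $\theta\colon\R[X]\to\R[Y]$, and for $f\in\R[X]_k$ we have
\[
\theta(f)(y)=\lim_{t\downarrow0}t^{-k}f(\chi(ty))=\lim_{t\downarrow0}f\big(t^{-1}\chi(ty)\big).
\]
Let $f$ run through the components of a Hilbert map. As this map embeds $X$ as a closed set,
the limit $\chi_0(y)$ exists, and $\chi_0^*=\theta$. In the same way $\chi^{-1}$ yields a map
$X\to Y$ with pullback $\theta^{-1}$. Regular functions separate points, so this map is inverse
to $\chi_0$, and Lemma~\ref{bijection} applies.
\end{proof}

\begin{corollary}
\label{local}
If a neighborhood of the vertex of $M_A$ is diffeomorphic to an open subset of $\R^d/\Gamma$
with $\Gamma$ finite, then there is a graded regular diffeomorphism $\R^d/\Gamma'\to M_A$ for
some $\Gamma'\le\Gamma$. In particular, for $A=[-1,1,m]$ the space $M_A$ is not diffeomorphic to
an orbifold.
\end{corollary}

\begin{proof}
Let the vertex correspond to the orbit of $v\in\R^d$, and let $\Gamma'$ be the isotropy group of
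$v$. Translation by $v$ identifies a neighborhood of the vertex of $\R^d/\Gamma'$ with a
neighborhood of this orbit in $\R^d/\Gamma$. Now apply Proposition~\ref{rescale} and
Theorem~\ref{main}.
\end{proof}

\section{The orbifold condition for arbitrary weight matrices}
\label{torus}

Let $A\in\Z^{\ell\times n}$. If a coordinate $z_j$ vanishes identically on $Z_A$, deleting the
$j$th column of $A$ changes neither $M_A$ nor its functions and their bracket. We assume that all
such columns have been deleted and that $M_A$ is not a point. Then the rational subspace
$\ker A\subset\R^n$ contains an integer vector $u$ with all entries positive.

Put $k=\dim\ker A$. The set $\sq(Z_A)=\ker A\cap\R^n_{\ge0}$ has nonempty interior in $\ker A$.
Hence the $\rho_j$ satisfy the same linear relations on $Z_A$ as the coordinate functions do on
$\ker A$. The points with no zero coordinate form an open subset of $M_A$ homeomorphic to the
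product of $\ker A\cap\R^n_{>0}$ with a $k$-torus, which is a manifold of dimension $2k$. For
$s\in\Z^n_{\ge0}$ we write $z^s=\prod_jz_j^{s_j}$ and $|s|=\sum_js_j$.

\begin{theorem}
\label{classification}
With the above assumptions, the following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] A neighborhood of the vertex of $M_A$ is diffeomorphic to an open subset of
$\R^d/\Gamma$ for some finite $\Gamma<\operatorname{GL}_d(\R)$.
\item[$(2)$] The space $\ker A$ has a basis $s^1,\dots,s^k$ of primitive vectors in $\Z^n_{\ge0}$
with pairwise disjoint supports.
\item[$(3)$] The space $M_A$ is graded regularly symplectomorphic to
$\C^k/(\Z_{N_1}\times\dots\times\Z_{N_k})$ for some $N_1,\dots,N_k\ge1$.
\end{enumerate}
In this case one can take $N_j=|s^j|$.
\end{theorem}

The linear embedding used for $(2)\Rightarrow(3)$ is of the kind employed by Herbig, Lawler and
Seaton \cite[Section~3]{HLS}; see also \cite[Theorem~E]{HSS2}.

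\begin{proof}
$(1)\Rightarrow(2)$: By Corollary~\ref{local} we may assume that there is a graded regular
diffeomorphism $\chi\colon\R^d/\Gamma\to M_A$. A dense open subset of $\R^d/\Gamma$ is a
$d$-manifold, so $d=2k$ by invariance of domain. Each $q_i=\chi^*\rho_i$ is a nonzero positive
semidefinite quadratic form.

We claim that $q_i$ has rank at most two. Otherwise it is irreducible over $\C$. The nonzero
polynomial $p=\chi^*(z^u)$ satisfies $p\,\cc p=\prod_jq_j^{u_j}$, so $q_i$ divides $p$, as in the
proof of Theorem~\ref{main}. The quotient $p/q_i$ is $\Gamma$-invariant. Hence $z^u=\rho_ih$ on
$Z_A$, where $h$ is a polynomial in $z$ and $\cc z$ of degree $|u|-2$. Fix $z\in Z_A$ with no
zero coordinate. The circle $e^{\sqrt{-1}\,\alpha}z$ lies in $Z_A$, and on it
\[
h\big(e^{\sqrt{-1}\,\alpha}z\big)=e^{\sqrt{-1}\,|u|\alpha}\,z^u/\rho_i(z).
\]
The left side is a trigonometric polynomial in $\alpha$ of degree at most $|u|-2$, while the
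right side has degree $|u|$. This proves the claim.

Renumber the coordinates so that $\rho_1,\dots,\rho_k$ form a basis of the span of the $\rho_i$
on $Z_A$. By the claim, $q_j=|\zeta_j|^2$ for real linear maps $\zeta_j\colon\R^{2k}\to\C$,
$j=1,\dots,k$. The functions $\rho_1,\dots,\rho_k$ vanish simultaneously only at the vertex.
So $(\zeta_1,\dots,\zeta_k)\colon\R^{2k}\to\C^k$ has finite kernel and is an isomorphism. Every
$q_i$ is a linear combination $\sum_jc_{ij}|\zeta_j|^2$, whose rank is twice the number of
nonzero coefficients. By the claim, exactly one coefficient is nonzero, and it is positive.

Thus the first $k$ coordinate functions form a basis of $(\ker A)^*$, and every coordinate
function on $\ker A$ is a positive multiple of one of them. The dual basis of $\ker A$ consists
of nonnegative rational vectors with disjoint supports. Rescaling these vectors gives~(2).

$(2)\Rightarrow(3)$: The supports $I_j$ of the $s^j$ partition $\{1,\dots,n\}$, and
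$\ker A\cap\Z^n=\bigoplus_j\Z s^j$. This lattice consists of the characters of $\T^n$ that are
trivial on the image $H$ of $\T^\ell$. Hence $H=\{t\in\T^n\mid t^{s^j}=1\text{ for all }j\}$. Put
$N_j=|s^j|$ and $\Gamma=\prod_j\Z_{N_j}$, and define a complex linear isometric embedding
\[
\iota\colon\C^k\to\C^n,\qquad \iota(\zeta)_i=\sqrt{s^j_i/N_j}\;\zeta_j\quad\text{for }i\in I_j .
\]
It maps $\C^k$ into $Z_A$ and $\Gamma$-orbits into $H$-orbits, so it induces a map
$\chi\colon\C^k/\Gamma\to M_A$.

Let $z\in Z_A$. Since $\sq(z)$ is a nonnegative combination of the $s^j$, we can write
$z=t\,\iota(\zeta)$ with $t\in\T^n$. Choose $\lambda_j$ with $\lambda_j^{N_j}=t^{s^j}$, multiply
$\zeta_j$ by $\lambda_j$, and divide $t_i$ by $\lambda_j$ for $i\in I_j$. Afterwards $t\in H$, so
$\chi$ is surjective. The $\Gamma$-invariant polynomials are generated by the $|\zeta_j|^2$ and
the real and imaginary parts of the $\zeta_j^{N_j}$. Up to positive constants, $|\zeta_j|^2$ and
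$\zeta_j^{N_j}$ are the pullbacks of $\rho_i$, $i\in I_j$, and of $z^{s^j}$. Hence $\chi^*$ is
surjective on regular functions in each degree, and consequently $\chi$ is injective. By
Lemma~\ref{bijection} it is a graded regular diffeomorphism.

It remains to check the bracket. Put $E=\iota(\C^k)$, and let $z\in E$ have no zero coordinate.
The tangent space to the orbit of $z$ is
\[
L=\big\{(\sqrt{-1}\,\eta_iz_i)_i\mid\eta\in\R^n,\ \eta\cdot s^j=0\text{ for all }j\big\}.
\]
It is isotropic, lies in $E^\perp$, and has real dimension $n-k$, so it is Lagrangian in
$E^\perp$. The bracket $\{f,g\}(z)$ is the sum of a contribution from $E$ and one from $E^\perp$.
For invariant $f$ and $g$ the latter is zero, because $df$ and $dg$ vanish on $L$. By continuity,
$\{f,g\}\circ\iota=\{f\circ\iota,g\circ\iota\}$ on all of $\C^k$.

$(3)\Rightarrow(1)$: This is immediate.
\end{proof}

If $k=1$, condition (2) always holds, and we recover \cite[Theorem~7]{FHS}. For a circle action
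with no zero weight we have $k=n-1$, and every nonzero vector in $\ker A$ has at least two
nonzero entries. Condition (2) then forces $2(n-1)\le n$, that is, $k=1$. This gives the following.

\begin{corollary}
Let the circle act unitarily on $\C^n$ with no zero weight. If the symplectic quotient has
dimension at least four, then no neighborhood of its vertex is diffeomorphic to an orbifold.
\end{corollary}

\end{document}
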